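# SUSY flavour bounds in the presence of cancellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaon-mixing bounds on squark mass insertions assume that different contributions do not cancel. We remove this assumption by bounding the fraction of squark mixing matrices that $\epsilon_K$ allows, for an arbitrary spectrum and to all orders in the gauge couplings. For the chirally enhanced amplitude the fraction is at most $2\pi\varepsilon/A_{\max}$, where $\varepsilon$ is the experimental tolerance and $A_{\max}$ is the largest value of that amplitude. The constant is optimal. Arbitrary cancellations against the other operators cost at most a constant factor and one logarithm. We also show that, as the tolerance shrinks, almost all allowed points violate the usual bounds.

## 1 Introduction

In the Standard Model (SM), CP violation in $K-\bar K$ mixing is suppressed by a loop factor and by small mixing angles. The Minimal Supersymmetric Standard Model (MSSM) shares the loop factor, but its squark mixing angles need not be small. This makes $\epsilon_K$ sensitive to squarks far beyond the reach of colliders.

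The constraint is usually expressed through mass insertions [1,2]. The review [3] quotes, for sparticle masses of 200 GeV,

$$
|\delta_{LL}|,\ |\delta_{RR}|<{\cal O}(10^{-2}),\qquad |\delta_{LL}\delta_{RR}|<{\cal O}(10^{-7}) \tag{1}
$$

in the $s\to d$ sector. These bounds rest on an expansion in $\delta$, on gluino dominance, and on the absence of cancellations.

Later work has relaxed the first two assumptions. Non-degenerate squarks, electroweak boxes and higher-order matching are treated in [4–6], and the cancellations found in [5] leave large splittings allowed. The third assumption is still made in the model-independent fits [7,8], and Ref. [9] identifies it as the obstacle to improving (1). For heavy squarks, the closest work is [10] (see also [11]). It finds a reach of about 1 PeV for insertions fixed at 0.3 and displays the dependence on their phase. The likelihood of accidental suppression has been assessed with scans and fine-tuning measures [12,13].

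A phase can always be tuned to remove the SUSY contribution to $\epsilon_K$. Hence no bound on the moduli of the mixing angles follows from $\epsilon_K$ alone. What can be bounded is the *volume* of the allowed region. We measure it with the Haar measure, the unique choice that does not depend on a flavour basis, as in neutrino anarchy [14]. We obtain:

- a bound on this volume with the best possible constant, Eq. (15), which for gluino boxes is asymptotically within a factor $\pi^2/6$ of the true value for every spectrum;
- bounds that hold under arbitrary cancellations among the operators, Eqs. (17) and (18), the second of optimal order;
- a proof that bounds of the type (1) hold for an asymptotically vanishing fraction of the allowed points, Eq. (23).

To our knowledge these results are new.

Section 2 sets up the amplitude and the distribution of random unitarity triangles. Section 3 derives the bounds. Section 4 translates them into mass scales.

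## 2 SUSY flavour violation

### 2.1 Lagrangian

In the basis of down-quark mass eigenstates, write the soft masses as

$$
m_Q^2=U\,{\rm diag}(m_1^2,m_2^2,m_3^2)\,U^\dagger,\qquad
m_D^2=U'\,{\rm diag}(m_1'^2,m_2'^2,m_3'^2)\,U'^\dagger , \tag{2}
$$

with positive eigenvalues in increasing order. The $s\to d$ transitions involve

$$
l_a=U_{sa}U^*_{da},\qquad r_a=U'_{sa}U'^*_{da}. \tag{3}
$$

For example, $\delta_{LL}=\sum_a m_a^2l_a/M^2$, with $M$ a typical squark mass. Unitarity and the Cauchy–Schwarz inequality give

$$
\sum_a l_a=0,\qquad \sum_a|l_a|\le1 , \tag{4}
$$

and likewise for $r$. Thus $l$ and $r$ are unitarity triangles.

We hold the eigenvalues and all other parameters fixed, and take $U,U'$ to be independent and Haar distributed on $U(3)$. Volume fractions are denoted by $P$ and averages by $\langle\cdot\rangle$. The bounds can afterwards be averaged over any distribution of spectra.

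### 2.2 Effective vertices

Let $A$ be the SUSY contribution to the mixing amplitude. We normalize it to the matrix element of $Q_4=(\bar s^\alpha P_Ld^\alpha)(\bar s^\beta P_Rd^\beta)$, including QCD running. The $\epsilon_K$ constraint implies $|{\rm Im}\,A|\le\varepsilon$, and we write $P(\varepsilon)$ for the fraction of pairs $(U,U')$ that satisfy this.

At dimension six, and to all orders in the gauge couplings,

$$
A=\alpha(l,l)+\gamma(l,r)+\beta(r,r),\qquad \gamma(l,r)=\sum_{a,b}\gamma_{ab}\,l_ar_b . \tag{5}
$$

Here $\alpha,\beta,\gamma$ are complex bilinear forms that do not depend on $U$ and $U'$.

To see this, switch off the Yukawa and trilinear couplings and go to the squark eigenbasis. The six numbers carried by the superfields $Q_a$ and $D_b$ are then separately conserved. A four-quark operator built from them must therefore have flavour content $\bar Q_aQ_a\bar Q_bQ_b$, $\bar Q_aQ_a\bar D_bD_b$ or $\bar D_aD_a\bar D_bD_b$. Whatever its spin and colour structure, its $\Delta S=2$ component is proportional to $l_al_b$, $l_ar_b$ or $r_ar_b$, respectively.

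The three $D_b$ numbers remain conserved if only the down-type couplings $Y_D$ and $T_D$ are switched off. To all orders in every other coupling, the dimension-six amplitude is therefore

$$
A=A_0+f\cdot r+\beta(r,r),\qquad f\cdot r\equiv\sum_b f_br_b , \tag{6}
$$

with $A_0$, $f$ and $\beta$ independent of $U'$. Left-right mass insertions enter the box diagrams only at dimension eight.

The term $\gamma$ multiplies the chirally enhanced operators. We define

$$
A_{\max}=\max_{U,U'}|\gamma(l,r)| \tag{7}
$$

and assume that it is nonzero.

### 2.3 Random unitarity triangles

Diagonal elements of Haar-rotated matrices have a well-developed theory [15], and so does the area of a random unitarity triangle [16]. We need the off-diagonal elements $f\cdot l$.

Regard $f\in\mathbb C^3$ as three points in the plane, and let

$$
\Pi(f)=|f_1-f_2|+|f_2-f_3|+|f_3-f_1|
$$

be the perimeter of the triangle that they span.

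#### 2.3.1 The largest value

Choose two points $p,p'$ that divide the boundary of this triangle into arcs of equal length. Every vertex obeys $|f_a-p|+|f_a-p'|\le\Pi/2$, so it lies within $\Pi/4$ of $(p+p')/2$. (This is the classical argument for enclosing a closed curve in a disc.) By (4),

$$
|f\cdot l|\le \Pi(f)/4 . \tag{8}
$$

For real $f$, equality is attained by maximal two-generation mixing between the extreme entries.

#### 2.3.2 The perimeter law

The numbers $x_a=|U_{sa}|^2$ are uniformly distributed on the simplex $\sum_a x_a=1$. Given the $s$ row of $U$, the $d$ row is uniform on the unit sphere $S^3$ of the orthogonal complement.

A complex coordinate of a uniform point on $S^3$ is uniform in the unit disc. Hence, given the $s$ row, $f\cdot l$ is uniform in a disc of radius $\sqrt V$ about the origin, where

$$
V=\sum_a x_a|f_a|^2-\Big|\sum_a x_af_a\Big|^2=\sum_{a<b}x_ax_b|f_a-f_b|^2 . \tag{9}
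$$

The average that we need is

$$
\langle V^{-1/2}\rangle=\frac{2\pi}{\Pi(f)} . \tag{10}
$$

This parameter integral is familiar as the massless one-loop triangle in five dimensions. It has a short geometric derivation.

Suppose that the $f_a$ are not collinear. Put the origin at their circumcentre and call the circumradius $R$. Then $y=\sum_a x_af_a$ is uniform on the triangle and $V=R^2-|y|^2$. The area element of the hemisphere above the circumcircle is $R\,d^2y/\sqrt V$.

The part of the hemisphere above the triangle is what remains after three half-caps are removed. The half-cap opposite the angle $\theta_a$ has area $\pi R^2(1-\cos\theta_a)$. The remaining area is

$$
\pi R^2\Big(\sum_a\cos\theta_a-1\Big)=\pi R\,r_{\rm in},
$$

by Carnot's identity, with $r_{\rm in}$ the inradius. Dividing by $R$ and by the area $r_{\rm in}\Pi/2$ of the triangle gives (10). The collinear case follows by dominated convergence, since $V\ge x_ax_b|f_a-f_b|^2$.

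The imaginary part of a uniform point in the disc has density $2\sqrt{V-u^2}/(\pi V)$ at the value $u$. This is largest at $u=0$. Thus, for every real constant $c$,

$$
P\big(|{\rm Im}\,f\cdot l-c|\le\varepsilon\big)\le\frac{8\varepsilon}{\Pi(f)},
\qquad
\Big\langle\frac1{|f\cdot l|}\Big\rangle=\frac{4\pi}{\Pi(f)} . \tag{11}
$$

For $c=0$, the ratio of the two sides of the inequality tends to one as $\varepsilon\to0$, by monotone convergence.

#### 2.3.3 The density

Put $q_a=|l_a|$ and use $(l_1,l_2)\in\mathbb C^2$ as coordinates. At fixed $x$, the sphere $S^3$ maps onto the ellipsoid $\sum_a q_a^2/x_a=1$. The hermitian form defining it has determinant $1/(x_1x_2x_3)$. The density of $l$ is therefore

$$
\begin{aligned}
\rho(l)&=\frac2{\pi^2}\int\frac{dx_1dx_2}{x_1x_2x_3}\,\delta\Big(1-\sum_a\frac{q_a^2}{x_a}\Big)\\
&=\frac8{\pi^2}\int_{(q_1+q_2)^2}^{(1-q_3)^2}\frac{d\sigma}{\sqrt{\lambda(\sigma,q_1^2,q_2^2)\,\lambda(1,\sigma,q_3^2)}} ,
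\end{aligned} \tag{12}
$$

where $\lambda(\sigma,a^2,b^2)=[\sigma-(a+b)^2][\sigma-(a-b)^2]$. This is the three-body phase space in two dimensions. The second line follows by setting $x_1=(1-x_3)u$ and applying twice the identity

$$
\int_0^1\frac{du}{u(1-u)}\,\delta\Big(\sigma-\frac{a^2}u-\frac{b^2}{1-u}\Big)=\frac{2}{\sqrt{\lambda(\sigma,a^2,b^2)}},\qquad \sigma>(a+b)^2 .
$$

The two factors in (12) that vanish at the endpoints integrate to $\pi$. The other two satisfy

$$
4q_1q_2\le\sigma-(q_1-q_2)^2\le1,\qquad 4q_3\le(1+q_3)^2-\sigma\le\tfrac94 .
$$

Hence, in the interior of the region (4),

$$
\frac{16}{3\pi}\le\rho(l)\le\bar\rho(l)\equiv\frac{2}{\pi\sqrt{q_1q_2q_3}} . \tag{13}
$$

## 3 Phenomenology

### 3.1 The sharp bound from $\epsilon_K$

Let $(l^*,r^*)$ attain the maximum in (7). Applying (8), then (11), then (8) again gives

$$
\Big\langle\frac1{\Pi(\gamma(l,\cdot))}\Big\rangle
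\le\frac14\Big\langle\frac1{|\gamma(l,r^*)|}\Big\rangle
=\frac{\pi}{\Pi(\gamma(\cdot,r^*))}\le\frac{\pi}{4A_{\max}} . \tag{14}
$$

Now write the full amplitude as $A=A_0(U)+\gamma(l,r)+A_1$. The function $A_0$ is arbitrary. It contains everything that does not depend on $U'$, in particular the purely left-handed gluino, chargino, neutralino and charged-Higgs boxes. The remainder $A_1$ contains $\beta(r,r)$ and any other corrections. Let $\eta=\max|{\rm Im}\,A_1|$.

At fixed $U$, the term $A_0$ is a constant shift. Applying (11) to $r$ and averaging with (14), we find

$$
\boxed{\;P(\varepsilon)\le\frac{2\pi\,(\varepsilon+\eta)}{A_{\max}}\;} \tag{15}
$$

for every spectrum and every complex matrix $\gamma$.

The bound is also close to the true value. For $A=\gamma(l,r)$,

$$
2\le\lim_{\varepsilon\to0}\frac{A_{\max}}{\varepsilon}P(\varepsilon)\le2\pi . \tag{16}
$$

Indeed, by (11) and Jensen's inequality,

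$$
\lim_{\varepsilon\to0}\frac{P(\varepsilon)}{\varepsilon}=8\Big\langle\frac1{\Pi(\gamma(\cdot,r))}\Big\rangle\ge\frac8{\langle\Pi(\gamma(\cdot,r))\rangle}.
$$

This perimeter is a sum of three terms $|g\cdot r|$, where $g$ is a difference of two rows of $\gamma$. Evaluating $\gamma$ at maximal two-generation mixing shows that each side of the triangle $g$ is at most $4A_{\max}$. Since $\langle x_ax_b\rangle=1/12$, we obtain

$$
\langle|g\cdot r|\rangle=\tfrac23\langle\sqrt V\rangle\le\tfrac23\langle V\rangle^{1/2}\le\tfrac43A_{\max},
$$

which proves the lower bound.

If $\gamma_{ab}=u_av_b$ with real $u$ and $v$, both inequalities in (14) are equalities. The constant $2\pi$ therefore cannot be lowered.

### 3.2 Arbitrary cancellations

Equation (15) is useful when $\eta\ll A_{\max}$. We now give two bounds that place no restriction on the size of $\alpha$ or $\beta$.

#### 3.2.1 An explicit bound

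For every amplitude of the form (5),

$$
P(\varepsilon)\le4\sqrt{\varepsilon/A_{\max}} . \tag{17}
$$

To derive this, note that the measure is invariant under $l\to e^{i\phi_1}l$ and $r\to e^{i\phi_2}r$. With $B=\gamma(l,r)$ and $\psi=\phi_1-\phi_2$, the amplitude becomes

$$
e^{i(\phi_1+\phi_2)}p(\psi),\qquad p(\psi)=B+\alpha(l,l)e^{i\psi}+\beta(r,r)e^{-i\psi}.
$$

The overall phase is uniform and independent of $\psi$. At fixed $p$, the allowed fraction is

$$
\frac2\pi\arcsin\min(1,\varepsilon/|p|)\le\min(1,\varepsilon/|p|).
$$

Projecting $p$ on the direction of $B$ gives $|p|\ge|B|\,X$, where $X=|1+k\cos(\psi+\psi_0)|$ for some $k\ge0$ and $\psi_0$.

For $t<1$, the fraction of $\psi$ with $X\le t$ increases with $k$ up to $k=1+t$ and decreases afterwards. Its maximum is $(2/\pi)\arctan\sqrt t\le(2/\pi)\sqrt t$. Thus, for $y\le1$,

$$
\langle\min(1,y/X)\rangle=y\int_y^\infty P(X\le t)\frac{dt}{t^2}
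\le\frac4\pi(\sqrt y-y)+y\le\frac4\pi\sqrt y .
$$

The final bound is trivial for $y>1$. Setting $y=\varepsilon/|B|$ gives $P\le(4/\pi)\langle\varepsilon/|B|\rangle^{1/2}$. By (11) and (14), $\langle1/|B|\rangle\le\pi^2/A_{\max}$, and (17) follows.

#### 3.2.2 The optimal order

Define $h(y)=y\,(1+\ln(1/y))$ for $y\le1$ and $h(y)=1$ for $y>1$. This function is nondecreasing and concave. There is an absolute constant $C$ such that

$$
P(\varepsilon)\le C\,h\big(\varepsilon/\Pi(f)\big)\ \ \text{for (6)},\qquad
P(\varepsilon)\le C\,h\big(\varepsilon/A_{\max}\big)\ \ \text{for (5)}. \tag{18}
$$

In the first inequality only $U'$ is random, and $m_Q^2$ may be any fixed matrix.

For polynomials of degree two under log-concave measures, the general estimate [17] gives only a square root. We do better by using the fact that $A$ is holomorphic in $r$. The basic estimate is

$$
{\rm area}\{|z|\le1:\ |{\rm Im}(a+bz+cz^2)|\le\varepsilon\}\le21\,h(y),\qquad y=\varepsilon/|b| . \tag{19}
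$$

It is trivial for $y\ge1$. For $y<1$ there are two cases.

- If $|c|\le|b|/4$, the polynomial is injective on the disc and has Jacobian at least $|b|^2/4$. Its image lies in a disc of radius $5|b|/4$, which meets the strip in an area of at most $5\varepsilon|b|$. The left side of (19) is at most $20y$.
- If $|c|>|b|/4$, the critical point lies within distance 2 of the origin. In rotated coordinates centred there, the imaginary part is $2|c|\xi\zeta$ plus a constant, with $|\xi|,|\zeta|\le3$. The area is at most $\int_{-3}^3\min(6,4y/|\xi|)\,d\xi=8y\,[1+\ln(9/(2y))]\le21\,h(y)$.

Next write $r=z\tau$, where $|z|\le1$ and $\tau$ runs over the complex directions, normalized by $\sum_a|\tau_a|=1$. The volume element contains a factor $|z|^2$, and $\bar\rho$ is homogeneous of degree $-3/2$. Therefore

$$
\bar\rho\,d^4r=|z|^{1/2}d^2z\,d\nu(\tau)\le d^2z\,d\nu(\tau)
$$

for a fixed finite measure $\nu$.

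On the region (4), $\bar\rho$ belongs to $L^{5/2}$, because $5/4<2$ across each line $r_a=0$ and $15/4<4$ at the origin. The function $\Pi(f)/|f\cdot r|$ is bounded in $L^{5/3}$ uniformly in $f$, because $\Pi$ is a norm on the linear functionals of $r$. Hölder's inequality gives

$$
\int\frac{d\nu(\tau)}{|f\cdot\tau|}=\frac3{4\pi}\int\frac{\bar\rho\,d^4r}{|f\cdot r|}\le\frac{C'}{\Pi(f)} .
$$

Apply (19) at fixed $\tau$, with $b=f\cdot\tau$, and integrate over $\nu$. Jensen's inequality, together with $h(ky)\le k\,h(y)$ for $k\ge1$, gives the first part of (18). A second use of Jensen's inequality, with (14), gives the other part.

The logarithm cannot be removed. For $A=(l_1+r_1)^2$, the density of $l_1+r_1$ is bounded below near zero by (13). The region $|{\rm Im}\,z^2|\le\varepsilon$ then has probability at least a constant times $\varepsilon\ln(1/\varepsilon)$.

### 3.3 Gluino boxes

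Introduce $g_a(t)=1/(t+m_a^2)$ and $g_a'(t)=1/(t+m_a'^2)$. The $sd$ elements of the Euclidean squark propagators are $G_L=g\cdot l$ and $G_R=g'\cdot r$.

The one-loop coefficients of [1], with the squark propagators left unexpanded, are

$$
\begin{pmatrix}C_1\\C_4\\C_5\end{pmatrix}
=-\frac{\alpha_s^2}{216}\int_0^\infty\frac{t\,dt}{(t+m_{\tilde g}^2)^2}
\begin{pmatrix}(24m_{\tilde g}^2-66t)\,G_L^2\\(504m_{\tilde g}^2+72t)\,G_LG_R\\(24m_{\tilde g}^2-120t)\,G_LG_R\end{pmatrix}. \tag{20}
$$

Here $Q_1$ is the SM operator and $Q_5$ is the colour-rearranged partner of $Q_4$. The coefficient $\tilde C_1$ follows from $C_1$ by $L\to R$. The amplitude is $A=C_4+k_5C_5+k_1(C_1+\tilde C_1)$, where $k_1$ and $k_5$ are ratios of hadronic matrix elements evolved to the matching scale.

It follows that $\gamma_{ab}=-\int w\,g_ag_b'\,dt$, with

$$
w(t)=\frac{\alpha_s^2}{216}\,\frac{t\,[(504+24k_5)m_{\tilde g}^2+(72-120k_5)t]}{(t+m_{\tilde g}^2)^2}.
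$$

This weight is positive for $0\le k_5<3/5$, which holds for kaons (Section 4). By (8), $|G_L|\le(g_1-g_3)/2$, with equality for all $t$ at $l=(\frac12,0,-\frac12)$. Hence

$$
A_{\max}=\frac14\int_0^\infty w\,(g_1-g_3)(g_1'-g_3')\,dt . \tag{21}
$$

Only the lightest and heaviest squark of each chirality enter.

Positivity also improves (16) to

$$
\frac{12}\pi\le\lim_{\varepsilon\to0}\frac{A_{\max}}\varepsilon P(\varepsilon)\le2\pi . \tag{22}
$$

To see this, observe that each difference of rows of $\gamma$ is now a monotone real triple. The ranges of the three differences add up to $8A_{\max}$. Up to a sign and an additive constant, such a triple is its range times a convex combination of $(1,0,0)$ and $(1,1,0)$. Also, $\langle|r_a|\rangle=\frac23\langle\sqrt{x_a(1-x_a)}\rangle=\pi/12$. Thus $\langle\Pi(\gamma(\cdot,r))\rangle\le2\pi A_{\max}/3$, which gives the lower bound.

The upper value in (22) is attained when two squarks of each chirality are degenerate.

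Finally, suppose that the two chiralities have the same lightest and heaviest masses. Comparing the integrands in (20) gives

$$
\eta\le\kappa A_{\max},\qquad \kappa=\frac{66\,k_1}{72-120\,k_5},
$$

for any gluino mass.

### 3.4 Combined constraints

Including $\Delta M_K$ confines $A$ to a rectangle. At fixed aspect ratio this lies between two discs of comparable size, so we consider the condition $|A|\le\varepsilon$. Bounds of the type (1) then take the form $|\delta_{LL}\delta_{RR}|\le K\varepsilon$.

Take the complete gluino amplitude of Section 3.3, and any fixed spectrum with three distinct masses for each chirality. For every fixed $K$,

$$
P\big(|\delta_{LL}\delta_{RR}|\le K\varepsilon\ \big|\ |A|\le\varepsilon\big)
={\cal O}\big(\varepsilon^{1/5}\ln(1/\varepsilon)\big)\longrightarrow0 \tag{23}
$$

as $\varepsilon\to0$.

We first bound the allowed volume from below. The zero set of $A$ is a complex hypersurface through the origin of $\mathbb C^4$. Since $A$ is Lipschitz on the region (4), a tube of radius proportional to $\varepsilon$ around this hypersurface is allowed. The lower bound in (13) gives $P(|A|\le\varepsilon)\ge c\,\varepsilon^2$.

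For the numerator, use coordinates $(\delta_{LL},v)$ defined by $l=\delta_{LL}\,l^1+v\,l^0$. Here $l^1$ is fixed and

$$
l^0=(m_2^2-m_3^2,\ m_3^2-m_1^2,\ m_1^2-m_2^2)
$$

is the direction along which the mass insertion vanishes. Define $(\delta_{RR},v')$ and $r^0$ in the same way.

All components of $l^0$ are nonzero. Hence (13) implies $\rho(l)\le C\sum_a|v-e_a\delta_{LL}|^{-3/2}$, with constants $e_a$. As a function of $v$, the density is bounded in $L^{5/4}$ uniformly in $\delta_{LL}$.

Moreover, $g\cdot l^0$ is a nonzero multiple of $\prod_a(t+m_a^2)^{-1}$. Positivity of $w$ therefore gives $\gamma(l^0,r^0)\ne0$. At fixed insertions, $A$ is a polynomial in $(v,v')$ whose quadratic part is fixed and nonzero.

Choose a complex direction on which this quadratic part does not vanish. On each line in that direction, $A=c_0(z-z_1)(z-z_2)$, so the allowed area is at most $2\pi\varepsilon/|c_0|$. The allowed volume in $(v,v')$ is thus ${\cal O}(\varepsilon)$. By Hölder's inequality, its weight is ${\cal O}(\varepsilon^{1/5})$.

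Finally, the bounded region $|\delta_{LL}\delta_{RR}|\le K\varepsilon$ has volume ${\cal O}(\varepsilon^2\ln(1/\varepsilon))$. Multiplying these two estimates and dividing by $c\,\varepsilon^2$ proves (23).

In this limit, almost every allowed point owes its survival to a cancellation. Equation (23) concerns kaon mixing alone, and other observables may remove some of these points.

### 3.5 Other systems

For $D$, $B_d$ and $B_s$ mixing one selects the appropriate rows in (3), and uses the right-handed up-squark matrix in the case of $D$ mixing. The derivations in Sections 3.1 and 3.2 are unchanged.

They apply to any model whose amplitude has the form (5). An example is a $Z'$ with generation-dependent charges and Haar-distributed quark rotations. There $\gamma$ factorizes, so the chirally enhanced term attains the upper value in (16).

## 4 Probing high scales

For an illustration we use the 95% ranges of [8]:

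| Coefficient | Allowed range (GeV$^{-2}$) |
|---|---|
| ${\rm Im}\,C_1$ | $[-2.1,\ 3.4]\times10^{-15}$ |
| ${\rm Im}\,C_4$ | $[-3.0,\ 4.7]\times10^{-18}$ |
| ${\rm Im}\,C_5$ | $[-0.9,\ 1.4]\times10^{-17}$ |

All three express the same constraint on the amplitude. Their widths give $k_5\simeq0.335$ and $k_1\simeq1.4\times10^{-3}$, so that $\kappa\simeq2.9\times10^{-3}$. We take $\varepsilon=4.7\times10^{-18}\,{\rm GeV}^{-2}$.

Consider a gluino much lighter than the squarks, as in [10]. For both chiralities, let the lightest squark have squared mass $m^2$ and the heaviest $\xi m^2$. Equation (21) becomes

$$
A_{\max}=\frac{\alpha_s^2\,(3-5k_5)}{36\,m^2}\Big[1+\frac1\xi-\frac{2\ln\xi}{\xi-1}\Big].
$$

For $\xi=4$ and $\alpha_s=0.055$ this is $3.6\times10^{-5}/m^2$. Equations (15) and (17) then give

$$
P\lesssim\min\Big\{\Big(\frac m{1.1\ {\rm PeV}}\Big)^2+0.018,\ \ \frac m{0.7\ {\rm PeV}}\Big\}. \tag{24}
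$$

At $m=200$ TeV, about 95% or more of all mixing matrices are excluded. This counts every accidental phase and every cancellation among the gluino boxes, and it holds for any value of the two intermediate squark masses.

The numbers in (24) use leading-order gluino matching and neglect the scale dependence of $\alpha_s$, $k_1$ and $k_5$. Improved inputs change $\varepsilon$, $\eta$ and $A_{\max}$, but not the inequalities.

In grand-unified models the two chiralities need not be on the same footing. The right-handed squarks can inherit large leptonic mixing while $m_Q^2$ remains aligned with the top quark [18]. If that leptonic mixing is treated as anarchic and two squarks of each chirality are degenerate, the gluino boxes give $\Pi(f)=8A_{\max}|V_{td}V_{ts}|$. The first bound in (18) then applies, although $\beta$ is no longer negligible compared with the left-right term.

## 5 Conclusion

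We have replaced the no-cancellation bounds from kaon mixing by bounds on the allowed volume of squark mixing matrices. For the chirally enhanced amplitude, this volume is controlled by the single quantity $A_{\max}$, with the optimal constant $2\pi$. Under arbitrary cancellations it is at most of order $(\varepsilon/A_{\max})\ln(A_{\max}/\varepsilon)$, and this order can occur. Cancellations therefore cannot make low-scale squark anarchy likely. Nevertheless, when the constraint is tight, they account for almost all of the points that survive.

These statements refer to the Haar measure and do not constrain models in which a symmetry selects special mixing matrices. We have not determined the best constant in (18), nor the joint allowed volume for all four meson systems.
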